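\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Real Algebraic Domains and Green Function]{Real Algebraic Domains and the Pluricomplex Green Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the losses in B\l ocki's estimates for the pluricomplex Green function already occur on smooth bounded domains in $\C^n$ defined by a plurisubharmonic polynomial. As the pole $w$ tends to the boundary, the Green function may decay as slowly as $\delta(w)^\kappa$ for any $\kappa>\frac1{n-4}$, so that B\l ocki's exponent $\frac1n$ is asymptotically sharp. Neither logarithmic factor in his localization of the sublevel sets can be removed when $n\ge 8$.
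\end{abstract}

\maketitle

\section{Introduction}

The pluricomplex Green function of a bounded domain $\Omega\subset\C^n$ is
$$
g_\Omega(z,w):=\sup\{u(z);\ u\in PSH^-(\Omega),\ u\le\log|\cdot-w|+O(1)\},
$$
where $PSH^-(\Omega)$ stands for the negative plurisubharmonic (psh) functions. It goes back to Lempert \cite{Le}, Klimek \cite{Kl} and Demailly \cite{De}. It is symmetric on convex domains, but not in general \cite{BD}. Its behavior as the \emph{pole} approaches $\partial\Omega$ is therefore a delicate matter, and it is this behavior that is needed in the study of the Bergman kernel and metric (see, e.g., \cite{Bl,BP,Ch17,CF,CX,CZ,DH,He}).

The quantitative theory rests on two estimates of B\l ocki \cite{Bl}, which refine work of Herbort \cite{He}. The first one is a substitute for symmetry. If $\Omega$ is hyperconvex with diameter $R$, and $\overline B(\zeta,\varepsilon)$, $\overline B(w,\varepsilon)$ are disjoint balls in $\Omega$, then
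\begin{equation}\label{eq:sym}
\min_{\overline B(\zeta,\varepsilon)}|g_\Omega(\cdot,w)|^n\le n!\,(\log R/\varepsilon)^{n-1}|g_\Omega(w,\zeta)|.
\end{equation}
The second one locates the sublevel sets. Let $\delta$ be the boundary distance. If $\Omega$ has a smooth psh defining function, then for $w$ near $\partial\Omega$
\begin{equation}\label{eq:loc}
\{g_\Omega(\cdot,w)\le-1\}\subset\left\{C^{-1}\delta(w)|\log\delta(w)|^{-1}\le\delta\le C\delta(w)|\log\delta(w)|^{n}\right\}.
\end{equation}
Chen \cite{Ch17} obtained a version of (\ref{eq:loc}) for domains whose hyperconvexity index
$$
\alpha(\Omega):=\sup\{\alpha\ge0;\ -\rho\lesssim\delta^\alpha\text{ for some }\rho\in C(\Omega)\cap PSH^-(\Omega)\}
$$
is positive, and Chen-Zheng \cite{CZ} did so for domains with large log-hyperconvexity index.

Both estimates carry a loss. The logarithms in (\ref{eq:loc}) produce the denominator in B\l ocki's bound $d_B(z_0,z)\gtrsim|\log\delta(z)|/\log|\log\delta(z)|$ for the Bergman distance. The power $n$ in (\ref{eq:sym}) is responsible for the dimensional restriction in \cite{CZ}, which Chen-Xiong \cite{CX} recently removed by avoiding (\ref{eq:sym}). Neither loss occurs on convex domains. One also has $|g_\Omega(z,w)|\lesssim\delta(w)$ for fixed $z$ and $w\to\partial\Omega$ on strongly pseudoconvex domains and, more generally, on locally $\C$-convexifiable domains of finite type (cf. \cite{Ca,Ch02,NT}). One may thus suspect that the losses come from the method, or at least that they disappear in finite type. We shall see that this is not so.

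\begin{definition}
Fix a closed ball $\overline B$ in a bounded domain $\Omega$. We call
$$
\kappa(\Omega):=\sup\Big\{\kappa\ge0;\ \min_{\overline B}|g_\Omega(\cdot,w)|\lesssim\delta(w)^\kappa\text{ near }\partial\Omega\Big\}
$$
the Green index of $\Omega$.
\end{definition}

By Lemma \ref{lm:two} below, the choice of $B$ is irrelevant. Gluing $\log(|\cdot-\zeta|/R)$ to a large multiple of $\rho\in C(\Omega)\cap PSH^-(\Omega)$ shows that $|g_\Omega(w,\zeta)|\lesssim|\rho(w)|$ near $\partial\Omega$. Hence (\ref{eq:sym}) gives $\kappa(\Omega)\ge\alpha(\Omega)/n$.

Let $\mathcal P_n$ be the class of bounded domains $\{\rho<0\}\subset\C^n$, where $\rho$ is a real polynomial which is psh on $\C^n$ and satisfies $d\rho\ne0$ on $\{\rho=0\}$. These domains have $\alpha(\Omega)=1$, and they are of finite type by \cite{DF}.

\begin{theorem}\label{th:1}
Let $n\ge5$ and $\kappa>\frac1{n-4}$. There exist $\Omega\in\mathcal P_n$ and $p\in\partial\Omega$ such that for every compact set $K\subset\Omega$
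$$
\min_K|g_\Omega(\cdot,w)|\gtrsim\delta(w)^\kappa
$$
for all $w$ on the inner normal at $p$ which are sufficiently close to $p$. Consequently,
$$
\frac1n\le\inf_{\Omega\in\mathcal P_n}\kappa(\Omega)\le\frac1{n-4}.
$$
\end{theorem}

Since $|g_\Omega(w,\zeta)|\lesssim\delta(w)$ on these domains, we obtain at once

\begin{corollary}
The exponent $n$ on the left of $(\ref{eq:sym})$ cannot be replaced by a positive number smaller than $n-4$, even if $\Omega\in\mathcal P_n$ and the constant is allowed to depend on $\Omega,\zeta,\varepsilon$.
\end{corollary}

\begin{remark}
On convex domains of finite type, the normal derivative of $g_\Omega$ in the pole is the pluricomplex Poisson kernel \cite{ABF,BPT}. In Theorem \ref{th:1} with $n\ge6$ and $\kappa<1$, the quotient $g_\Omega(z,w)/\delta(w)$ tends to $-\infty$ for every $z\in\Omega$.
\end{remark}

Our second result concerns the localization (\ref{eq:loc}).

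\begin{theorem}\label{th:2}
There is an absolute constant $c>0$ with the following property. For every $n\ge8$ there exist a balanced domain $\Omega\in\mathcal P_n$, a number $\gamma\ge cn$, and sequences $z_m,z_m',w_m,w_m'\to\partial\Omega$ in $\Omega$, such that

$(1)$ $g_\Omega(z_m,w_m)\to-\infty$ and $\delta(z_m)\asymp\delta(w_m)\,|\log\delta(w_m)|^{\gamma}$;

$(2)$ $g_\Omega(z'_m,w'_m)\to-\infty$ and $\delta(z'_m)\asymp\delta(w'_m)\,|\log\delta(w'_m)|^{-\gamma/(\gamma+1)}$.
\end{theorem}

Thus the exponent $n$ in (\ref{eq:loc}) has the correct order of growth, and the exponent $-1$ is the best one that is valid in all dimensions.

Other unexpected properties of real algebraic pseudoconvex domains were found recently. Their Carath\'eodory and Kobayashi metrics need not be comparable \cite{Ed}, and they may fail to have peak functions \cite{Peak}. These results express a lack of bounded holomorphic functions. They give no upper bound for $g_\Omega$, for which all psh competitors have to be controlled.

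Theorem \ref{th:2} rules out a lossless form of (\ref{eq:loc}) in finite type. It does not decide the following case of the question of Diederich-Ohsawa \cite{DO}, which we leave open.

\begin{problem}
Does $d_B(z_0,z)\gtrsim|\log\delta(z)|$ hold near $\partial\Omega$ for every $\Omega\in\mathcal P_n$?
\end{problem}

In both proofs we bound $g_\Omega$ from above by means of analytic discs, in the spirit of Poletsky \cite{Po}. We build loops of complex curves along which the defining function is almost constant and which have nontrivial holonomy, as in Grauert's example \cite{Gr}. These loops carry the smallness of $g_\Omega$ from one place to a large number of places on a single disc, where the contributions add up.

\section{The proof of Theorem 1.1}

We start with two elementary facts.

\begin{lemma}\label{lm:two}
$(1)$ Let $G\subset\C^n$ be a domain, $K\subset G$ a compact set, and $E\subset G$ a set with nonempty interior. There is $c>0$ such that $\sup_Ku\le c\sup_Eu$ for all psh $u\le 0$ on $G$. The constant is unchanged if $G,K,E$ are translated and dilated together.

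$(2)$ If $u\le0$ is subharmonic on $\{|\lambda-1|<R\}$ and $u\le-B\le 0$ on $\{|\lambda-1|\le r\}$, then
$$
u(\lambda)\le-B\,\frac{\log(R/|\lambda-1|)}{\log(R/r)},\qquad r\le|\lambda-1|<R.
$$
\end{lemma}

\begin{proof}
Both follow from the maximum principle. For (1), take a closed ball $E'\subset E$ and a smooth domain $G'\Subset G$ containing $K\cup E'$, and compare $u$ with the harmonic measure of $\partial E'$ in $G'\setminus E'$.
\end{proof}

\begin{lemma}\label{lm:close}
Write points of $\C^n$ as $(z_1,W)$. Let $H(W)$ be a real homogeneous polynomial of even degree $a\ge2$ with $|H|\le|W|^a/a$, and let $S$ be either $|z_1|^2$ or $|z_1|^2+|W_1|^2$. Set
$$
\rho=S+H(W)+|W|^{a+2}-1.
$$
Then $\{\rho<0\}$ is a bounded star-shaped domain and $d\rho\neq0$ on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
We have $\rho(0)<0$ and $\rho\to+\infty$ at infinity. On $\{\rho=0\}$, the derivative of $\rho$ along the radial vector field equals $2+(a-2)H+a|W|^{a+2}>0$.
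\end{proof}

Next we show that homogeneous psh polynomials, the models used by Kohn-Nirenberg \cite{KN}, are very flexible when the degree is not restricted. Write points of $\C^{n-1}$ as $(v,\zeta)$ with $v\in\C$, and put $x=(\im v,\zeta)\in\mathbb R^{2n-3}$. A set or a function is called \emph{invariant} if it does not depend on $\re v$. A function $\psi$ is called \emph{equivariant} if $\psi/|e^v|$ is invariant. We denote by $\beta$ the Euclidean K\"ahler form $\ddb|\cdot|^2$.

\begin{prop}\label{pr:real}
Let $q$ be a continuous invariant psh function on $\C^{n-1}$ such that $x$ is bounded on $\mathcal K:=\{q\le0\}$. Let $\psi$ be a continuous equivariant psh function on an invariant neighborhood $U$ of $\mathcal K$. For every $\eta>0$ there is a homogeneous psh polynomial $\phi$ on $\C^{n-1}$, of some even degree $a\ge 4$, such that
$$
|\phi\circ\iota-\psi|\le\eta|e^v|\ \text{ on }\mathcal K,\qquad\text{where }\ \iota(v,\zeta):=e^{v/a}(1,\zeta/a).
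$$
\end{prop}

\begin{proof}
After a convolution and a shrinking of $U$, we may assume that $\psi$ is smooth. Choose a smooth function $0\le\chi(x)\le1$, compactly supported in $U$ with respect to $x$, with $\chi=1$ near $\mathcal K$. Let $\Sigma$ be the closure of $\{0<\chi<1\}$, so that $\inf_\Sigma q>0$. By smoothing $q$, adding a small multiple of $|x|^2$ and subtracting a constant, we get a smooth invariant strictly psh function $q_1$ with $q_1<0$ on $\mathcal K$ and $q_1>0$ on $\Sigma$. Since
$$
\ddb\big(|e^v|e^{lq_1}\big)\ge l\,|e^v|e^{lq_1}\,\ddb q_1,
$$
the equivariant function $\chi\psi+|e^v|e^{lq_1}$ is strictly psh on $\C^{n-1}$ for $l\gg1$, and it approximates $\psi$ on $\mathcal K$. Fix $A>0$ with $|x|\le A/2$ on $\mathcal K$. Weierstrass approximation in $C^2$ gives a real polynomial $P(x)$ such that $|e^v|P$ is strictly psh on $\{|x|\le2A\}$ and $\big||e^v|P-\psi\big|\le\frac\eta2|e^v|$ on $\mathcal K$.

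For $W=(W_1,W')$ put $\xi=\re W_1$ and $X=(\im W_1,W')$. For even $a\ge\deg P+4$ set
$$
\phi(W):=\xi^aP(aX/\xi)+|aX/A|^a .
$$
This is a homogeneous polynomial of even degree, so it suffices to check $\ddb\phi\ge0$ at points with $\xi=1$. In the affine coordinates $W=(1+v/a,\zeta/a)$ we have
\begin{equation}\label{eq:phi}
\phi=\xi^aP(x/\xi)+|x/A|^a,\qquad \xi=1+\re v/a,
\end{equation}
and the points in question are those with $\re v=0$.

The second term in (\ref{eq:phi}) is convex. The first one converges to $|e^v|P$ locally in $C^2$ as $a\to\infty$. This settles the range $|x|\le2A$. At points with $\re v=0$, the complex Hessian of the first term is at least $-C(1+|x|)^{\deg P}\beta$, with $C$ independent of $a$, while that of the second is at least $\frac a{4A^2}|x/A|^{a-2}\beta$. For $a\gg1$ this settles the range $|x|\ge2A$.

Finally, $\iota(v,\zeta)=(1+v'/a,\zeta'/a)$ with $(v',\zeta')\to(v,\zeta)$ locally uniformly as $a\to\infty$. By (\ref{eq:phi}), $\phi\circ\iota\to|e^v|P$ uniformly on $\mathcal K\cap\{\re v=0\}$. As $\phi\circ\iota$ is equivariant, the proof is complete.
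\end{proof}

We now choose $\mathcal K$ and $\psi$. Put $k=n-4$ and $\zeta=(b,b',s)\in\C\times\C\times\C^k$. For a large integer $m$ set
$$
M=m^k,\qquad\eta=M^{-2},\qquad\ell=\frac{\log M}{2\pi},\qquad h(s)=\frac1{2\pi}\sum_{j=1}^km^{-j}\log|s_j|.
$$
Until $m$ is fixed, all constants depend only on $k$. Let $\mathbf 1=(1,\dots,1)$, and let $\mathcal K$ be given by
\begin{gather*}
|b|\le\tfrac54,\quad|b'|\le\tfrac54,\quad|bb'-1|\le\eta^3,\quad|s|\le e^{14m},\quad|b-1|\,|s-\mathbf 1|\le\eta^2,\\
\ell\log|b|-\im v\le\eta^2,\qquad\ell\log|b'|+\im v\le\eta^2 .
\end{gather*}
The left-hand sides are invariant and psh, so $\mathcal K$ has the form required in Proposition \ref{pr:real}. With $\theta:=\im v-\ell\log|b|$, it is contained in
$$
U:=\left\{\big||b|-1\big|<\tfrac3{10},\ |\theta|<3\eta^2,\ |b-1|\,|s-\mathbf 1|<2\eta^2\right\}.
$$

For $b\notin(-\infty,0]$ let $\sigma=\frac1{2\pi i}\log b$ (principal branch) and $\tau=v+\sigma\log M$. Then $\im\tau=\theta$ and $|e^\tau|\le\sqrt M|e^v|$. The function
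\begin{equation}\label{eq:psi0}
\psi_0:=\frac{|e^\tau|e^{\eta h(s)}-\re e^\tau}{\eta}=|e^\tau|\left(\frac{e^{\eta h(s)}-1}\eta+\frac{1-\cos\theta}\eta\right)
\end{equation}
is continuous, equivariant and psh. On $U$ we have
\begin{equation}\label{eq:small}
|\psi_0|\le C\eta^2\sqrt M|e^v|<\tfrac12\eta|e^v|\qquad\text{whenever }|s-\mathbf 1|\le8\eta^2,
\end{equation}
in particular whenever $|b-1|>\frac14$. Put $\psi_1=\psi_0+\eta|e^v(1+b)|$ and define on $U$
$$
\psi=\begin{cases}
\psi_1&\text{if }|b-1|<\frac13,\\
\max\{\psi_1,\eta|e^v|\}&\text{if }|b-1|>\frac14\text{ and }|b+1|>\frac13,\\
\eta|e^v|&\text{if }|b+1|<\frac25 .
\end{cases}
$$
In the first two cases $b$ is not negative. By (\ref{eq:small}) the definitions agree on the overlaps, so $\psi$ is a continuous equivariant psh function on $U$.

Let $\phi,a,\iota$ be given by Proposition \ref{pr:real}. The domain
$$
\Omega_0:=\{(y,W)\in\C\times\C^{n-1};\ \re y+\phi(W)<0\}
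$$
is preserved by the dilations $T_r(y,W)=(ry,r^{1/a}W)$, $r>0$. Consider the local biholomorphism of $\C^n$
$$
\Pi(y,\sigma,s,\tau,\omega):=\Big(y,\ \iota\big(\tau-\sigma\log M,\ e^{2\pi i\sigma},\ e^{\omega-2\pi i\sigma},\ s\big)\Big).
$$
Its essential property is
\begin{equation}\label{eq:hol}
\Pi(y/M,\sigma+1,s,\tau,\omega)=T_{1/M}\,\Pi(y,\sigma,s,\tau,\omega).
\end{equation}
Within $\{|y|\le5,\ |\tau|\le\eta^4,\ |\omega|\le\eta^4\}$ we define the compact sets
\begin{align*}
G_1&=\left\{\re y\le-\tfrac1{2M},\ \dist(\sigma,[0,1])\le\tfrac1{40},\ |s-\mathbf 1|\le3\eta^3\right\},\\
G_2&=\left\{\re y+h(s)\le-\tfrac1{2M},\ |\sigma|\le e^{-15m},\ |s|\le e^{14m},\ |h(s)|\le3\right\},\\
E&=\left\{|y+1|\le\tfrac14,\ |\sigma|\le e^{-15m},\ |s-\mathbf 1|\le\eta^3\right\},\\
E^*&=\left\{|My+1|\le\tfrac14,\ |\sigma-1|\le e^{-15m},\ |s-\mathbf 1|\le\eta^3\right\}.
\end{align*}
Then $E\cup E^*\subset G_1$, and $\Pi(E^*)=T_{1/M}\Pi(E)$ by (\ref{eq:hol}).

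On $G_1\cup G_2$ the argument of $\iota$ lies in $\mathcal K$ for $m\gg1$. Indeed, $e^{\pi/20}<\frac54$ and $bb'=e^\omega$; the product $|b-1||s-\mathbf 1|$ is $O(\eta^3)$ on $G_1$ and $O(e^{-m})$ on $G_2$; and the last two left-hand sides in the definition of $\mathcal K$ equal $-\im\tau$ and $\ell\re\omega+\im\tau$. It follows from (\ref{eq:small}) that $\phi\circ\iota=O(\eta M^{1/40})$ on $G_1$, and from (\ref{eq:psi0}) that $\phi\circ\iota=h(s)+O(\eta)$ on $G_2$. Both errors are $o(1/M)$, so that
\begin{equation}\label{eq:inside}
\Pi(G_1\cup G_2)\subset\Omega_0 .
\end{equation}

\begin{lemma}\label{lm:step}
There is $c=c(k)>0$ such that for $m\gg1$ and every psh function $u\le0$ on a neighborhood of $G_1\cup G_2$,
$$
\sup_Eu\le\frac c{m\log m}\,\sup_{E^*}u .
$$
\end{lemma}

\begin{proof}
We may assume $u\le-1$ on $E^*$. The variables $\tau,\omega$ stay fixed throughout.

{\it Step 1}. Let $|My+1|\le\frac14$ and $|s-\mathbf 1|\le\eta^3$. Lemma \ref{lm:two}(2) in the disc $\{|\sigma-1|<\frac1{40}\}$ gives $u\le-c/m$ for $|\sigma-1|\le\frac1{80}$. Now apply Lemma \ref{lm:two}(1), first in $\{\dist(\sigma,[0,1])<\frac1{40}\}$ and then in $\{|s-\mathbf 1|<3\eta^3\}$. We obtain
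\begin{equation}\label{eq:s1}
u\le-c/m\quad\text{if }\ |My+1|\le\tfrac14,\ |\sigma|\le e^{-15m},\ |s-\mathbf 1|\le2\eta^3 .
\end{equation}

{\it Step 2}. From now on let $\sigma$ and $s$ be as in $E$. Each $t\in M^{-1}\mathbb Z\cap[0,1)$ can be written as $t=\sum_{j=1}^kn_jm^{-j}$ with integers $0\le n_j<m$. For $|M(y-it)+1|\le\frac18$ consider the disc
$$
y(\lambda)=y-it\lambda,\qquad s_j(\lambda)=s_je^{2\pi in_j\lambda},\qquad|\lambda|<2 .
$$
Along it $h(s(\lambda))=h(s)+\re(it\lambda)$, so that $\re y(\lambda)+h(s(\lambda))$ is constant. Since $4\pi<14$, the disc lies in $G_2$. Its points with $|\lambda-1|\le\eta^4$ satisfy the conditions in (\ref{eq:s1}). We apply Lemma \ref{lm:two}(2) in $\{|\lambda-1|<1\}$ and Lemma \ref{lm:two}(1) in $\{|\lambda|<2\}$, and evaluate at $\lambda=0$. As $\log(1/\eta)=2k\log m$, this gives
\begin{equation}\label{eq:s2}
u\le-\frac c{m\log m}\quad\text{if }\ |M(y-it)+1|\le\tfrac18 .
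\end{equation}

{\it Step 3}. Apply Lemma \ref{lm:two}(1) in each rectangle
$$
\{-2<M\re y<-\tfrac12,\ M|\im y-t|<2\}.
$$
It shows that the bound (\ref{eq:s2}) holds, with a smaller $c$, on the whole segment from $-1/M$ to $-1/M+i$. This segment is half of one side of the square $\{-2<\re y+1/M<0,\ |\im y|<1\}$. Its harmonic measure in the square is bounded below on $\{|y+1|\le\frac14\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Since $k\kappa>1$, we may fix $m$ so large that the factor in Lemma \ref{lm:step} is at least $M^{-\kappa}$. By Lemma \ref{lm:close}, for small $\varepsilon>0$ the psh polynomial
$$
\rho=|z_1|^2+\varepsilon\phi(W)+|W|^{a+2}-1
$$
defines a domain $\Omega\in\mathcal P_n$. Let $p=(1,0)$ and introduce the coordinate $y$ by $z_1=1+\varepsilon y/2$. Then $(\varepsilon r)^{-1}\rho\circ T_r\to\re y+\phi(W)$ locally uniformly as $r\to0$.

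By (\ref{eq:inside}) there is a domain $G\Subset\Omega_0$ which contains $\Pi(G_1\cup G_2)$ and the point $w_*$ given by $y=-1$, $W=0$. Choose $r_0>0$ such that $T_rG\subset\Omega$ for $0<r\le r_0$. The point $w=T_rw_*$ runs along the inner normal at $p$, and $\delta(w)\asymp r$. Set
$$
f(r'):=\sup_{T_{r'}\Pi(E)}g_\Omega(\cdot,w),\qquad 0<r'\le r_0 .
$$
Since $g_\Omega(T_r\,\cdot,w)\le g_G(\cdot,w_*)$, we have $f(r)\le-c_1$ with $c_1>0$ independent of $r$. Lemma \ref{lm:step}, applied to $g_\Omega(T_{Mr'}\Pi(\cdot),w)$, gives
$$
f(Mr')\le M^{-\kappa}f(r')\qquad\text{whenever }Mr'\le r_0 .
$$
Choose $j\ge0$ with $r_0/M<M^jr\le r_0$. Then
$$
f(M^jr)\le-c_1M^{-j\kappa}\le-c_1(r/r_0)^\kappa .
$$
The set $\Pi(E)$ has nonempty interior. By compactness, each set $T_{r'}\Pi(E)$ with $r_0/M\le r'\le r_0$ contains one of finitely many fixed balls. Lemma \ref{lm:two}(1) now yields $\sup_Kg_\Omega(\cdot,w)\le-c_Kr^\kappa$.
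\end{proof}

\section{Plurisubharmonic polynomials and chains of curves}

In the preceding section the degree of $\phi$ grows with $M$. For Theorem \ref{th:2} a single polynomial has to produce unbounded ratios. We shall therefore join points by long chains of curves on which the polynomial is exactly constant.

Fix $k\ge1$, and set $Q=2^k$ and $e_1=(1,0)$. Let $A$ be the real rotation of $\C^2$ by the angle $\vartheta\in(0,\pi/2)$ with $2\cos\vartheta=1/Q$. By a \emph{generator} we mean one of the maps
$$
A,\qquad A^{-1},\qquad\tau_\nu(u)=u+\nu e_1\quad(\nu\in\mathbb Z,\ |\nu|<Q).
$$
All of them preserve $|\im u|$ and the Euclidean distance. We work in $\C^{2k+4}$ with coordinates
$$
z=(u,s),\qquad u\in\C^2,\quad s=(s^0,\dots,s^k),\quad s^j\in\C^2.
$$
From now on, constants may depend on $k$ unless they are called absolute.

\begin{prop}\label{pr:links}
There are absolute constants $d,d_1\ge2$, a psh polynomial $\phi$ on $\C^{2k+4}$ of degree at most $d$, and a finite family of holomorphic polynomial maps
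$$
\Gamma(\lambda,u)=(\Phi_\lambda u,\ s(\lambda)),\qquad\lambda\in\C,\ u\in\C^2,
$$
called links, such that the following properties hold:

$(1)$ each link is affine in $u$ and of degree at most $d_1$ in $\lambda$, $\Phi_0$ is the identity, and $\Phi_1$ is a generator;

$(2)$ $\phi(\Gamma(\lambda,u))=\phi(u,0)=|\im u|^2$ for all $\lambda,u$;

$(3)$ for every generator $\Phi$ and every $u$, a chain of three links leads from $(u,0)$ to $(\Phi u,0)$.

\noindent Here a link is said to lead from $\Gamma(0,u)$ to $\Gamma(1,u)$.
\end{prop}

Consider the triangle $T=\ell_1\cup\ell_2\cup\ell_3\subset\C^2$, where
$$
\ell_1=\{s_2=0\},\qquad\ell_2=\{s_1+s_2=1\},\qquad\ell_3=\{s_1=0\}.
$$

\begin{lemma}\label{lm:interp}
Let $f$ be a real polynomial on $\C=\mathbb R^2$ which vanishes to order at least $16$ at $0$ and at $1$. There is a real polynomial $\widehat f$ on $\C^2$ such that $\widehat f$ vanishes to order at least $8$ on $\ell_1\cup\ell_3$, and $\widehat f(s)-f(s_2)$ vanishes to order at least $8$ on $\ell_2$.
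\end{lemma}

\begin{proof}
Let $I_j$ be the ideal of $\ell_j$ in the ring of real polynomials, and let $J$ be generated by the real and imaginary parts of $1-s_2$. The ideals of the points $0,1\in\mathbb R^2$ are comaximal, so $f(s_2)\in I_1^{16}J^{16}$. Since $J\subset I_2+I_3$, we have $J^{16}\subset I_2^8+I_3^8$. Hence $f(s_2)\in I_1^8I_3^8+I_2^8$, and we take for $\widehat f$ the summand in $I_1^8I_3^8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:links}]
Fix a holomorphic polynomial $\sigma(\lambda)$, independent of $k$, with $\sigma=O(\lambda^{16})$ at $0$ and $\sigma=1+O((\lambda-1)^{16})$ at $1$. With $a_1=-\tan(\vartheta/2)$ and $a_2=\sin\vartheta$, put
$$
A_\lambda=\begin{pmatrix}1&a_1\sigma(\lambda)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a_2\sigma(\lambda)&1\end{pmatrix}\begin{pmatrix}1&a_1\sigma(\lambda)\\0&1\end{pmatrix}.
$$
Then $A_0=\mathrm{id}$, $A_1=A$, and $A_\lambda^{-1}$ is a polynomial in $\lambda$.

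Let $p_0=\widehat{\im\sigma}$. Let $P_0(s^0,u)$ be obtained by applying Lemma \ref{lm:interp} to each coefficient of the real quadratic form $u\mapsto|\im A_\lambda u|^2-|\im u|^2$. We may choose $f\mapsto\widehat f$ linear on the finite dimensional space of admissible $f$ with $\deg f\le6\deg\sigma$. Then the degree of
$$
P(z):=\Big(\im u_1+\sum_{j=1}^k2^{j-1}p_0(s^j)\Big)^2+(\im u_2)^2+P_0(s^0,u)
$$
is at most an absolute even number $d_0$.

Write $s'=(s^1,\dots,s^k)$, and let $Y$ be the set where all $s^j\in T$ and either $s^0=0$ or $s'=0$. It is a finite union of affine subspaces. Along each of them, $P$ differs from a psh polynomial by terms vanishing to order at least $8$. Indeed, on $\{s^0=0,\ s^j\in\ell_{i_j},\ 1\le j\le k\}$ this polynomial is
$$
\Big|\im\Big(u+\sum_{j:\,i_j=2}2^{j-1}\sigma(s^j_2)\,e_1\Big)\Big|^2 .
$$
On $\{s^0\in\ell_i,\ s'=0\}$ it is $|\im A_{s_2^0}u|^2$ for $i=2$, and $|\im u|^2$ for $i=1,3$. With $\langle z\rangle^2=1+|z|^2$, Taylor's formula gives
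$$
\ddb P\ge-C\dist(z,Y)^6\langle z\rangle^{d_0}\beta .
$$

Let $F$ be the holomorphic map whose components are $s_1^js_2^j(1-s_1^j-s_2^j)$, $0\le j\le k$, and all products of a coordinate of $s^0$ with a coordinate of $s'$. It vanishes on $Y$. If $|F|\le1$, then each $s^j$ is within $C|F|^{1/3}$ of $T$, and $\min\{|s^0|,|s'|\}\le|F|^{1/2}$. Since also $\dist(z,Y)\le|z|$, we have $\dist(z,Y)^6\le C|F|^2\langle z\rangle^6$ everywhere. On the other hand, $\log|F|$ is psh and $\ddb\log\langle z\rangle^2\ge\langle z\rangle^{-4}\beta$, so that
$$
\ddb\big(|F|^2\langle z\rangle^{d_0+10}\big)\ge|F|^2\langle z\rangle^{d_0+6}\beta .
$$
Thus $\phi:=P+C_1|F|^2\langle z\rangle^{d_0+10}$ is psh for $C_1\gg1$. It equals $P$ on $Y$, and its degree is at most $d:=d_0+16$.

It remains to define the links. Run around $T$ by the three maps
$$
\lambda\mapsto(\lambda,0),\qquad\lambda\mapsto(1-\lambda,\lambda),\qquad\lambda\mapsto(0,1-\lambda).
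$$
On the first and the third side we take $\Phi_\lambda=\mathrm{id}$. To realize $A^{-1}$, move $s^0$, keep $s'=0$, and take $\Phi_\lambda=A_\lambda^{-1}$ on the second side. To realize $\tau_{-\nu}$ with $\nu=\sum_{j\in I}2^{j-1}$, $I\subset\{1,\dots,k\}$, move all $s^j$ with $j\in I$ simultaneously, keep the others at $0$, and take $\Phi_\lambda u=u-\nu\sigma(\lambda)e_1$ on the second side. These curves lie in $Y$, and the formulas for $P|_Y$ give (2). The inverse generators are realized by the reversed links $\Gamma(1-\lambda,\Phi_1^{-1}u)$.
\end{proof}

Short words in the generators contain exponentially many translations.

\begin{lemma}\label{lm:word}
If $m\ge1$, $x\in Q^{-m}\mathbb Z$ and $|x|\le1$, then $u\mapsto u+xe_1$ is a product of at most $9m$ generators.
\end{lemma}

\begin{proof}
Set $c_j=2\cos j\vartheta$. From $c_0=2$, $c_1=1/Q$ and $c_{j+1}=c_j/Q-c_{j-1}$ we get $c_j\in Q^{-j}+Q^{1-j}\mathbb Z$ for $j\ge1$. Hence we can choose $\nu_m,\dots,\nu_1\in\{0,\dots,Q-1\}$, in this order, so that
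$$
\nu_0:=x-\sum_{j=1}^m\nu_jc_j\in\mathbb Z .
$$
Since $|\nu_0|\le3m(Q-1)$, translation by $\nu_0e_1$ needs at most $3m$ generators. Translation by $\sum_{j=1}^m\nu_jA^je_1$ equals
$$
A\tau_{\nu_1}A\tau_{\nu_2}\cdots A\tau_{\nu_m}A^{-m},
$$
a product of $3m$ generators, and the same holds with $A^{-1}$ in place of $A$. We conclude by $c_je_1=A^je_1+A^{-j}e_1$.
\end{proof}

\section{Proof of Theorem 1.3}

Let $\phi$ be as in Proposition \ref{pr:links}. Set
$$
\mathcal D_L:=\{\phi<1,\ |z|<e^L\},\qquad z(y):=\big(i(1-y)e_1,\,0\big),\quad 0<y\le\tfrac12 .
$$
Note that $y\le1-\phi(z(y))\le2y$.

\begin{prop}\label{pr:amp}
There is an absolute constant $C_0>0$ such that the following holds for all large $m$. Let
$$
2^{2m/3}\le D\le Q^m,\qquad\varepsilon=\frac D{4Q^m},\qquad L=2^{C_0m+1}D .
$$
If $V\in PSH^-(\mathcal D_L)$ satisfies $V\le\log|\cdot-z(\varepsilon)|+O(1)$, then
$$
V(z(y))\le-c\,2^{-m/2}Dy,\qquad0<y\le\tfrac12 ,
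$$
where $c>0$ is absolute.
\end{prop}

\begin{proof}
Put $N=Q^m$ and $r=e^{-D}$. We shall often use that $\log N$ and $\log(1/\varepsilon)$ are $O(m)=o(D)$. For $z_*=(u_*,s_*)$ define
$$
\mathcal B(z_*;r',\Lambda):=\{|u-u_*|\le r',\ |s-s_*|\le e^{-\Lambda}\}.
$$
Set $d_2=2dd_1$. Fix an absolute constant $R\ge2$ with $\big(\frac R{R+2d_2}\big)^{27}\ge2^{-1/2}$, and let $C_0=27\log_2R$, so that $L=2DR^{27m}$.

{\it Step 1}. Let $\Gamma$ be a link, and let $u_*$ satisfy $|\im u_*|=1-\varepsilon$ and $|u_*|\le30Qm$. Suppose $2D\le\Lambda\le L/R$ and $r/2\le r'\le r$. We claim that if $V\le-B<0$ on $\mathcal B(\Gamma(1,u_*);r',\Lambda)$, then
\begin{equation}\label{eq:link}
V\le-\frac R{R+2d_2}\,B\quad\text{on }\ \mathcal B\big(\Gamma(0,u_*);\,r'-e^{-\Lambda},\,R\Lambda\big).
\end{equation}

Write a point of the latter set as $(u,s(0)+b)$ with $|b|\le e^{-R\Lambda}$, and consider the curve
$$
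f(\lambda)=(\Phi_\lambda u,\ s(\lambda)+b),\qquad|\lambda-1|<e^{R\Lambda/d_2}.
$$
On it $|f|\le Cm\,e^{R\Lambda/(2d)}<e^L$. By Proposition \ref{pr:links}(2) and the mean value theorem,
$$
\phi(f(\lambda))\le|\im u|^2+Cm^de^{R\Lambda/2}|b|\le(1-\varepsilon+r)^2+Cm^de^{-D}<1 .
$$
Thus the curve lies in $\mathcal D_L$. For $|\lambda-1|\le e^{-2\Lambda}$ we have
$$
|\Phi_\lambda u-\Phi_1u_*|\le|u-u_*|+Cme^{-2\Lambda}\le r',\qquad|s(\lambda)+b-s(1)|\le Ce^{-2\Lambda}\le e^{-\Lambda},
$$
because $\Phi_1$ is an isometry. Hence $V\circ f\le-B$ there, and Lemma \ref{lm:two}(2) at $\lambda=0$ gives (\ref{eq:link}).

{\it Step 2}. The set $\mathcal D_L$ contains the ball of radius $\varepsilon/C$ about $z(\varepsilon)$, on which $V\le\log(C|\cdot-z(\varepsilon)|/\varepsilon)$. In particular,
$$
V\le-D/2\quad\text{on }\ \mathcal B(z(\varepsilon);r,2D).
$$
For integers $0\le l\le N/4$ put $\zeta_l=l/N+i\varepsilon$. By Lemma \ref{lm:word} and Proposition \ref{pr:links}(3), a chain of at most $27m$ links leads from $((i-\zeta_l)e_1,0)$ to $z(\varepsilon)$. All its vertices satisfy the conditions on $u_*$ in Step 1. We apply (\ref{eq:link}) backwards along this chain, with $\Lambda=2D,2DR,2DR^2,\dots$. The radius $r'$ decreases in total by at most $27me^{-2D}<r/2$.

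Therefore the negative subharmonic function $v(\zeta):=V((i-\zeta)e_1,0)$ on the half-disc $\Delta=\{|\zeta|<1,\ \im\zeta>0\}$ satisfies
\begin{equation}\label{eq:discs}
v\le-2^{-m/2}D/2\quad\text{on each disc }\ \Delta_l:=\{|\zeta-\zeta_l|\le r/2\}.
\end{equation}

{\it Step 3}. The positive Green function of $\Delta$ with pole $\zeta_l$ is
$$
G_l(\zeta)=\frac12\log\left(1+\frac{4\varepsilon\im\zeta}{|\zeta-\zeta_l|^2}\right)-\frac12\log\left(1+\frac{4\varepsilon\im\zeta}{|1-\bar\zeta_l\zeta|^2}\right).
$$
On $\partial\Delta_{l_0}$ we have $G_{l_0}\le2D$, $\im\zeta\le2\varepsilon$ and $|\zeta-\zeta_l|\ge|l-l_0|/(2N)$. Since $N\varepsilon=D/4$, it follows that
$$
\sum_lG_l\le2D+\sum_{j\ge1}\log\left(1+\frac{2D^2}{j^2}\right)\le2D+\pi\sqrt2\,D<7D
$$
there. By (\ref{eq:discs}) and the maximum principle,
$$
v\le-\frac{2^{-m/2}}{14}\sum_lG_l\quad\text{on }\ \Delta\setminus\bigcup_l\Delta_l .
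$$

For $|\zeta|\le\frac12$ we have $|1-\bar\zeta_l\zeta|^2-|\zeta-\zeta_l|^2=(1-|\zeta|^2)(1-|\zeta_l|^2)\ge\frac9{16}$, whence $G_l(\zeta)\ge c\,\varepsilon\im\zeta$. There are at least $N/4$ poles, so $\sum_lG_l(iy)\ge cDy$ with a smaller $c$. This proves the proposition when $iy\notin\bigcup\Delta_l$. Otherwise it follows directly from (\ref{eq:discs}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $k=\lfloor n/2\rfloor-3\ge1$. We regard $\phi$ as a polynomial on $\C^{n-2}$. For odd $n$ it does not depend on the last variable, which is put equal to zero in $\mathcal D_L$. With $W=(t,Z)\in\C\times\C^{n-2}$, set
$$
H(W)=|t|^{2d}\phi(Z/t),\qquad\rho=|z_1|^2+|t|^2+\varepsilon_0H(W)+|W|^{2d+2}-1 .
$$
The polynomial $H$ is homogeneous of bidegree $(d,d)$, and it is psh in $Z$ for fixed $t$. Hence its Levi form on a vector $X=(X_t,X_Z)$ is at least $-C|W|^{2d-2}|X_t||X|$. Treating $|W|\le1$ and $|W|\ge1$ separately, we see that
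$$
|W|^{2d-2}|X_t||X|\le|X_t|^2+|W|^{2d}|X|^2 .
$$
The right-hand side does not exceed the Levi form of $|t|^2+|W|^{2d+2}$. So $\rho$ is psh for small $\varepsilon_0>0$. By Lemma \ref{lm:close}, $\Omega:=\{\rho<0\}$ belongs to $\mathcal P_n$. It is circular and star-shaped, hence balanced.

Given $m,D,\varepsilon,L$ as in Proposition \ref{pr:amp}, put $t=e^{-(2d+3)L}$ and
$$
\Psi(z)=\Big(\big(1-t^2-\varepsilon_0t^{2d}(1+t)\big)^{1/2},\ t,\ tz\Big).
$$
Then
$$
\rho\circ\Psi=\varepsilon_0t^{2d}\Big(\phi-1-t+\varepsilon_0^{-1}t^2\langle z\rangle^{2d+2}\Big),
$$
and $\varepsilon_0^{-1}t^2\langle z\rangle^{2d+2}\le t$ on $\mathcal D_L$ for $m\gg1$. Thus $\Psi(\mathcal D_L)\subset\Omega$. Since $\delta\asymp-\rho$, we have $\delta(\Psi(z(y)))\asymp t^{2d}y$ for $t\le y\le\frac12$.

Set $w=\Psi(z(\varepsilon))$ and apply Proposition \ref{pr:amp} to $V=g_\Omega(\Psi(\cdot),w)$. For $t\le y\le\frac12$ we get
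\begin{equation}\label{eq:final}
g_\Omega(\Psi(z(y)),w)\le-c\,2^{-m/2}Dy,\qquad\frac{\delta(\Psi(z(y)))}{\delta(w)}\asymp\frac y\varepsilon,\qquad|\log\delta(w)|\asymp L .
\end{equation}
Define
$$
\gamma:=\frac{k-2/3}{C_0+2/3}\ge\frac n{27(C_0+1)}.
$$

$(1)$ Take $D=2^{2m/3}$ and $y=\frac12$. Then $L\asymp2^{(C_0+2/3)m}$ and $y/\varepsilon\asymp2^{(k-2/3)m}\asymp L^\gamma$.

$(2)$ Take $D=Q^m$ and $y=2^{2m/3}Q^{-m}$. Then $L\asymp2^{(C_0+k)m}$ and $y/\varepsilon\asymp2^{-(k-2/3)m}\asymp L^{-\gamma/(\gamma+1)}$.

In both cases the first bound in (\ref{eq:final}) is at most $-\frac c2\,2^{m/6}$, which tends to $-\infty$.
\end{proof}

\begin{remark}
In both constructions $\rho$ is strictly psh where $W\ne0$ $($for $\varepsilon_0$ small enough in the second one$)$. The domains are thus strongly pseudoconvex outside the circle $\{|z_1|=1,\ W=0\}$.
\end{remark}

\end{document}
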